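\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\spec}[1]{\mathfrak{S}(#1)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\up}{\nearrow}
\newcommand{\down}{\searrow}

\title[Missing lengths of rainbow cycles]{A short proof of the period theorem for missing lengths of rainbow cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that an edge-colored complete graph has no rainbow cycle of length $n\ge 3$, and put $p(n)=\gcd(n-2,4)$. By a theorem of Vojt\v{e}chovsk\'y, whose odd case is due to Alexeev, the lengths at which rainbow cycles are missing include an infinite arithmetic progression with difference $p(n)$ and first term $O(n^2)$.

We give a short, self-contained proof that needs no computer. It recovers the known bound on the first term for odd $n$ and improves it for even $n$. The key step is the same for all $n$: there is no rainbow cycle of length $4n-10$. We also show that the first term can be taken to be $O(n)$.
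\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an edge-colored complete graph, finite or infinite. A path or cycle in $G$ is \emph{rainbow} if its edges have pairwise distinct colors. Ball, Pultr and Vojt\v{e}chovsk\'y \cite{BPV} introduced the \emph{spectrum}
\[
    \spec{G}=\{2\}\cup\{n\ge 3\;|\;\text{$G$ has no rainbow $n$-cycle}\}
\]
and observed that $\spec{G}-2$ is closed under addition. If $\spec{G}\ne\{2\}$, the spectrum therefore contains infinite arithmetic progressions. The least difference of such a progression is the \emph{period} $\pi(G)$, and it equals $\gcd(\spec{G}-2)$.

Suppose that $3\le n\in\spec{G}$, and write $p(n)=\gcd(n-2,4)$. Alexeev \cite{A} settled the case of odd $n$ and conjectured that the period is always a divisor of $4$. Vojt\v{e}chovsk\'y proved the conjecture. The combined result \cite[Theorem 5.1]{V} says that $\{N+kp(n)\;|\;k\ge 0\}\subseteq\spec{G}$ for some $N$ with
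\begin{enumerate}
\item[(i)] $N\le 2n^2-13n+23$, if $n$ is odd;
\item[(ii)] $N\le (9/4)n^2-18n+37$, if $n\equiv 2\pmod 4$;
\item[(iii)] $N\le (9/2)n^2-39n+86$, if $n\equiv 0\pmod 4$.
\end{enumerate}

The proof of (i) in \cite{A} excludes rainbow cycles of lengths $\binom n2$ and $3n-6$. The proof of (ii) and (iii) in \cite{V} excludes length $3n-8$ for even $n$, and length $3n-10$ for $n\ne 16$ divisible by four. It uses six lemmas on the colors of chords, cycles that wind two and four times around a polygon, and computer searches for small $n$.

We work instead with the length $4n-10$, which can be excluded for every $n$ by comparing two paths (Theorem \ref{Th:General}). This already proves Alexeev's conjecture, as well as (ii) and (iii) with smaller bounds. To reach the exact bound in (i) we also need Alexeev's length $3n-6$, for which we shorten his argument (Theorem \ref{Th:Odd}). The three bounds are deduced in Theorem \ref{Th:Main}. No result of \cite{A,BPV,V} is assumed in the proofs.

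Both \cite{A} and \cite{V} ask whether $N$ can be made subquadratic in $n$. In the last section, which is not needed for Theorem \ref{Th:Main}, we show that it can be made linear.

\section{Notation and technique}

Throughout, $A=\spec{G}-2$ and $q=n-2$. The color of the edge $(u,v)$ is $\gamma(u,v)$, and the length of a path is its number of edges. Our first lemma is essentially \cite[Proposition 3.1]{BPV}.

\begin{lemma}\label{Lm:Basic}
The set $A$ is closed under addition. If $0<q\in A$, then:
\begin{enumerate}
\item[(a)] no rainbow cycle has length congruent to $2$ modulo $q$;
\item[(b)] if $P$ is a rainbow path from $u$ to $v$ of length congruent to $1$ modulo $q$, then $\gamma(u,v)$ occurs on $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a\in A$. The color of the edge joining the ends of a rainbow path of length $a+1$ occurs on that path: this is trivial for $a=0$, and otherwise we would have a rainbow $(a+2)$-cycle. Now let $a,b\in A$ be positive. A rainbow $(a+b+2)$-cycle would split into paths of lengths $a+1$ and $b+1$ with the same ends and no common color, which is impossible. So $a+b\in A$. In particular, $A$ contains all nonnegative multiples of $q$, and (a) and (b) follow.
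\end{proof}

Given a rainbow $m$-cycle, we \emph{label} it by choosing an origin and a direction, numbering the vertices consecutively by $\Z_m$, and naming the colors so that $\gamma(i,i+1)=i$. We write $u\to v$ for a single edge. Following \cite{A}, we write $u\up v$ for the arc $u\to u+1\to\cdots\to v$, and $v\down u$ for its reverse. The set of colors $\{a,a+1,\dots,b\}$, read modulo $m$, is denoted by $[a,b]$.

As in \cite{A,V}, we locate the color of a chord by finding rainbow paths on which it must occur. The next lemma is the starting point. It is a general form of an argument with two crossing chords that is due to Alexeev \cite{A} and is also used in \cite[Lemmas 3.1 and 4.1]{V}.

\begin{lemma}\label{Lm:Chords}
Let $q\in A$, and let $c$, $s$ be integers with $c\ge 3$ and $1\le s\le (q+1)/2$. Put $m=cq+2-2s$ and $t=q+1-s$. Then every rainbow $m$-cycle can be labeled so that
\[
    \gamma(i,i+q+1)\in[i,i+s-1]\quad\text{for every multiple $i$ of $t$.}
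\]
\end{lemma}
\begin{proof}
Start with any labeling, and put $c_i=\gamma(i,i+q+1)$ and $W_i=[i,i+s-1]$. By Lemma \ref{Lm:Basic}(b), $c_i\in[i,i+q]$. The first $s$ colors of this interval form $W_i$, and the last $s$ form $W_{i+t}$. These two sets are disjoint, since $s\le t$.

As $m-(t+q+1)=(c-2)q-s\ge 0$, we can form the cycle
\[
    i\to i+q+1\down i+t\to i+t+q+1\up i+m.
\]
It has length $(c-2)q+2$, so it is not rainbow. Its two chords have colors $c_i\in[i,i+q]$ and $c_{i+t}\in[i+t,i+t+q]$, and these two intervals meet exactly in $W_{i+t}$. Its other edges have distinct colors, each lying in $W_{i+t}$ or outside both intervals. A repeated color must therefore belong to $W_{i+t}$, and so
\begin{equation}\label{Eq:Either}
    c_i\in W_{i+t}\quad\text{or}\quad c_{i+t}\in W_{i+t}.
\end{equation}

In particular, some chord $(j,j+q+1)$ has the color of one of the first $s$ or the last $s$ edges of the arc $j\up j+q+1$. We can thus choose the origin and the direction so that $c_0\in W_0$. Now \eqref{Eq:Either} holds in every labeling, and it shows that $c_i\in W_i$ implies $c_{i+t}\in W_{i+t}$. The lemma follows by induction.
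\end{proof}

\section{The general case}

\begin{theorem}\label{Th:General}
If $3\le n\in\spec{G}$, then $4n-10\in\spec{G}$. Equivalently, if $0<q\in A$, then $4q-4\in A$.
\end{theorem}
\begin{proof}
For $q\le 2$ the number $4q-4$ is a multiple of $q$. Let $q\ge 3$, and suppose that there is a rainbow cycle of length $m=4q-2$. Apply Lemma \ref{Lm:Chords} with $c=4$, $s=2$ and $t=q-1$. Since $4t\equiv -2\pmod m$, every even residue is a multiple of $t$ modulo $m$.

If $q=3$, the edges of $0\to 4\to 8\to 2\to 6\to 0$ have colors in the disjoint sets $[0,1]$, $[4,5]$, $[8,9]$, $[2,3]$, $[6,7]$. This is a rainbow $5$-cycle, a contradiction.

Let $q\ge 4$. We have $\gamma(0,q+1)\in[0,1]$ and, as $3q-1\equiv -t\pmod m$, also $\gamma(3q-1,2)\in[3q-1,3q]$. Consider the paths
\[
    -1\to 0\to q+1\down 2\qquad\text{and}\qquad -1\to 0\to q+1\up 3q-1\to 2,
\]
of lengths $q+1$ and $2q+1$. They share their first two edges, whose colors lie in $[-1,1]$. The remaining colors lie in $[2,q]$ on the first path and in $[q+1,3q]$ on the second. These three intervals are disjoint because $3q<m-1$. Both paths are rainbow, so $\gamma(-1,2)$ occurs on both by Lemma \ref{Lm:Basic}(b). Hence $\gamma(-1,2)\in[-1,1]$. Shifting the argument by multiples of $t$, we obtain
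\[
    \gamma(i-1,i+2)\in[i-1,i+1]\quad\text{for every even $i$.}
\]

Thus, for even $i$, the chord $(i-1,i+2)$ has the color of one of the three edges that it bypasses. Replace the arc $i-1\up i+2$ by this chord for $i=0,4,\dots,4(q-3)$. These $q-2$ arcs are disjoint, so the result is a rainbow cycle of length $m-2(q-2)=2q+2$. This contradicts Lemma \ref{Lm:Basic}(a).
\end{proof}

\section{The odd case}

The following theorem is Alexeev's, and the configurations in the proof come from \cite{A}. There, further cycles are used to narrow the color of each side of a triangle down to two values. We show that this step can be omitted.

\begin{theorem}\label{Th:Odd}
If $n\in\spec{G}$ is odd, then $3n-6\in\spec{G}$. Equivalently, if $q\in A$ is odd, then $3q-2\in A$.
\end{theorem}
\begin{proof}
The case $q=1$ is trivial. Let $q=2h+1\ge 3$, and suppose that there is a rainbow $3q$-cycle. Put $T=\{0,q,2q\}$. Apply Lemma \ref{Lm:Chords} with $c=3$, $s=1$ and $t=q$, and then add $h$ to all labels. This gives
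\[
    \gamma(u+h,u+q+h+1)=u+h\quad\text{for $u\in T$.}
\]
The three sets $H_u=[u,u+h]$, $u\in T$, are disjoint. The path
\[
    u\up u+h\to u+q+h+1\down u+q
\]
is rainbow, has length $q+1$, and has color set $H_u\cup H_{u+q}$. By Lemma \ref{Lm:Basic}(b), $\gamma(u,u+q)\in H_u\cup H_{u+q}$.

Orient each side of the triangle $T$ away from the end $u$ for which $H_u$ contains its color. Every oriented triangle contains a directed path of length two. After a rotation by a multiple of $q$, this path is $0\to q\to 2q$ or $2q\to q\to 0$.

In the first case, consider the cycle $0\to q\to 2q\up 3q$. Its first two edges have colors in $H_0$ and $H_q$, and its other colors form $[2q,3q-1]$.

In the second case, consider the cycle $2q\to q\to 0\up h\to q+h+1\up 2q$. Its first two edges have colors in $H_{2q}$ and $H_q$, and its other colors form $H_0\cup[q+h+1,2q-1]$.

In both cases we have a rainbow cycle of length $q+2$, a contradiction.
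\end{proof}

\section{Main result}

\begin{theorem}\label{Th:Main}
Let $G$ be an edge-colored complete graph with $3\le n\in\spec{G}$, and let $p(n)=\gcd(n-2,4)$. Then $\pi(G)$ divides $p(n)$, and $\{N+kp(n)\;|\;k\ge 0\}\subseteq\spec{G}$, where
\begin{enumerate}
\item[(i)] $N=2n^2-13n+23$, if $n$ is odd;
\item[(ii)] $N=n^2-10n+26\le (9/4)n^2-18n+37$, if $n\equiv 2\pmod 4$;
\item[(iii)] $N=2n^2-15n+30\le (9/2)n^2-39n+86$, if $n\equiv 0\pmod 4$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $p=p(n)$. By Theorem \ref{Th:General}, $A$ contains $q$ and $4q-4$, so $\pi(G)=\gcd A$ divides $\gcd(q,4q-4)=p$.

For the bounds we count residues modulo $q$, as in the coin-exchange problem. Suppose that $M$ is a multiple of $p$, and that every multiple of $p$ is congruent modulo $q$ to an element of $A$ not exceeding $M$. As $q\in A$, every multiple of $p$ greater than $M-q$ then lies in $A$. So we may take $N=M-q+p+2$.

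(i) Here $p=1$. For $0\le j\le q-1$, put
\[
    a_j=\begin{cases}
        \frac{j}{2}(4q-4)&\text{if $j$ is even,}\\[2pt]
        \frac{j-1}{2}(4q-4)+(3q-2)&\text{if $j$ is odd.}
    \end{cases}
\]
These numbers lie in $A$ by Theorems \ref{Th:General} and \ref{Th:Odd}. They represent all residues modulo $q$, because $a_j\equiv -2j$. They increase with $j$, since $3q-2<4q-4$ for $q\ge 3$. So we may take $M=a_{q-1}=2(q-1)^2$, which gives $N=(q-1)(2q-3)+2=2n^2-13n+23$.

For even $q$, the elements $j(4q-4)\equiv -4j$ of $A$ with $0\le j<q/p$ represent all multiples of $p$ modulo $q$. So we may take $M=(q/p-1)(4q-4)$.

(ii) Here $p=4$ and $N=(q-4)(q-2)+2=n^2-10n+26$. Since $n\ge 6$,
\[
    (9/4)n^2-18n+37-N=(n-2)(5n-22)/4\ge 0.
\]

(iii) Here $p=2$ and $N=(q-2)(2q-3)+2=2n^2-15n+30$. Since $n=4$ or $n\ge 8$,
\[
    (9/2)n^2-39n+86-N=(n-4)(5n-28)/2\ge 0.\qedhere
\]
\end{proof}

\section{Comments and further questions}

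\subsection{Comments}

1) The difference $p(n)$ cannot be reduced. Colorings with spectra $\{2,4,6,\dots\}$ and $\{2,6,10,\dots\}$ are given in \cite{A}, the first of them following \cite{BPV}.

2) We bypass the intermediate results of \cite{V} on the lengths $3n-8$ and $3n-10$, and do not reprove them. For even $n$, the statement of Theorem \ref{Th:General} also follows from the first of these and Lemma \ref{Lm:Basic}. For $n=5$ it is Alexeev's observation on $10$-cycles, and the pentagram in our proof is his.

\subsection{A linear bound}

Lemma \ref{Lm:Chords} also answers the question on the growth of $N$ raised in \cite{A} and in \cite[Section 6.2]{V}. The bound below is better than that of Theorem \ref{Th:Main} for large $n$, but not for small $n$.

\begin{proposition}\label{Pr:Linear}
If $3\le n\in\spec{G}$, then $\spec{G}$ contains every $m\ge 27(n-2)$ with $m\equiv 2\pmod{p(n)}$.
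\end{proposition}
\begin{proof}
Let $K=2\Z_q$. The residue of $m-2$ modulo $q$ lies in $4\Z_q=2K$, so $m\equiv 2-2s\pmod q$ for some $1\le s\le q$. By Lemma \ref{Lm:Basic}, it suffices to treat $m=27q+2-2s$.

Suppose that there is a rainbow $m$-cycle. Label it by Lemma \ref{Lm:Chords}, applied with $3q$ in place of $q$, with $c=9$, and with $t=3q+1-s$. For $r=0,1,2$, let $R_r$ be the arc $(3r-1)t\up(3r+1)t+s$. These arcs are disjoint, as $s<t$ and $8t+s<m$.

Say that $R_r$ \emph{can save} $y$ if its ends are joined by a rainbow path that is $y$ edges shorter and uses only vertices and colors of $R_r$. Let $S_r$ consist of those elements of $K$ that are residues of amounts which $R_r$ can save. Clearly $0\in S_r$. We claim that $|S_r|\ge |K|/2$.

By symmetry it is enough to consider $R_0$, which is $-t\up 3q+1$ and has length $6q+2-s$. For $0\le j<q$, put $u=-j$ and $v=2q+1+j$. The path $u\up 0\to 3q+1\down v$ is rainbow and has length $q+1$, so $\gamma(u,v)\in[u,s-1]\cup[v,3q]$. If $\gamma(u,v)\in[u,s-1]$, then the path $-t\up u\to v\up 3q+1$ saves $2q+2j$. If $\gamma(u,v)\in[v,3q]$, consider
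\[
    -t\to s\up v\to u\up 0\to 3q+1.
\]
Its five parts have colors in $[-t,-t+s-1]$, $[s,v-1]$, $[v,3q]$, $[u,-1]$ and $[0,s-1]$. These sets are disjoint because $-t+s-1\le -q-2$. The path is thus rainbow, and it saves $4q-2-2j$. Hence $S_0$ contains $y$ or $-2-y$ for every $y=2j\in K$, which proves the claim.

If $|S_0+S_1|>|K|/2$, then $S_0+S_1$ meets $z-S_2$ for every $z\in K$, and so $S_0+S_1+S_2=K$. Otherwise $S_0=S_0+S_1=S_1$, so $S_0$ is a subgroup of index two in $K$ and contains $2K$. In both cases $S_0+S_1+S_2$ contains the residue of $m-2$. Rerouting the three arcs accordingly gives a rainbow cycle of length congruent to $2$ modulo $q$, contrary to Lemma \ref{Lm:Basic}(a).
\end{proof}

\subsection{Further questions}

1) The linear order in Proposition \ref{Pr:Linear} is best possible. Indeed, give distinct colors to the edges among $n-1$ vertices of an infinite complete graph, and one further color to all other edges. The spectrum is then $\{2\}\cup\{n,n+1,\dots\}$. What is the least constant that can replace $27$ for large $n$?

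2) Is there an argument as short as that of Theorem \ref{Th:General} for the lengths $3n-8$ and $3n-10$ treated in \cite{V}?

\end{document}
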